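\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newcommand{\p}{\partial}
\newcommand{\e}{\varepsilon}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\B}{\mathbb B}
\newcommand{\cA}{\mathcal A}
\newcommand{\cG}{\mathcal G}
\newcommand{\HH}{\mathcal H}
\newcommand{\II}{\mathcal I}
\newcommand{\KK}{\mathcal K}
\newcommand{\NN}{\mathcal N}
\newcommand{\PP}{\mathcal P}
\newcommand{\RR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\lag}{\langle}
\newcommand{\rag}{\rangle}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\one}{\mathbf 1}
\newcommand{\bpsi}{\boldsymbol\psi}
\newcommand{\bphi}{\boldsymbol\phi}
\newcommand{\reach}[1]{\xrightarrow{\,#1\,}}
\newcommand{\step}[1]{\smallskip{\it #1}}
\DeclareMathOperator{\lspan}{span}
\DeclareMathOperator{\supp}{supp}
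\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\cost}{cost}

\theoremstyle{plain}
\newtheorem*{mta}{Theorem A}
\newtheorem*{mtb}{Theorem B}
\newtheorem*{mtc}{Theorem C}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title{Global and simultaneous bilinear control of the nonlinear Schr\"odinger equation on the torus}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the nonlinear Schr\"odinger equation on the torus $\T^d$, controlled through the amplitudes of finitely many smooth potentials. Under the saturation condition of Duca and Nersesyan, we prove approximate controllability in $H^s$ between any two states of equal mass, for every dimension $d$, every real $s>d/2$, and every positive time. For $d\ge2$, the best previous result concerned states without zeros. When the potentials are Fourier modes, we find a necessary and sufficient condition for controllability; in the nonlinear case it is weaker than saturation. We also show that one control steers any finite number of solutions at once, and that in the nonlinear case their mutual scalar products impose no constraint. The proofs rest on two constructions: a fast moving lattice, which produces a prescribed dispersion in arbitrarily short time, and a concentration argument, which accelerates the nonlinearity.

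\medskip\noindent
{\bf AMS subject classifications:} 35Q55, 35B27, 81Q93, 93B05

\medskip\noindent
{\bf Keywords:} Nonlinear Schr\"odinger equation, approximate controllability, simultaneous control, saturation, effective mass
\end{abstract}

\tableofcontents
\setcounter{section}{-1}

\section{Introduction}

This article is concerned with the controlled nonlinear Schr\"odinger (NLS) equation
\begin{equation}\label{0.1}
i\p_t\psi=-\Delta\psi+V(x)\psi+\kappa|\psi|^{2p}\psi+\lag u(t),Q(x)\rag\psi
\end{equation}
on $\T^d=\R^d/2\pi\Z^d$. The integers $d,p\ge1$, the number $\kappa\in\R$, and the smooth functions $V:\T^d\to\R$ and $Q:\T^d\to\R^q$ are given, and $u$ is the control. The initial state
\begin{equation}\label{0.2}
\psi(0)=\psi_0
\end{equation}
is taken in $H^s=H^s(\T^d;\C)$, where $s>d/2$ is a real number. Solutions exist locally in time, conserve the $L^2$ norm, and may blow up.

Duca and Nersesyan~\cite{DN} showed that a few Fourier modes suffice to multiply the state by any smooth phase, approximately in $H^s$ and in arbitrarily short time. Our aim is to prove that the same modes control the whole state, and to determine which sets of modes do so. For a finite non-empty set $\II\subset\Z^d_*=\Z^d\setminus\{0\}$, put
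$$
\HH(\II)=\lspan\{\one,\ \sin\lag x,k\rag,\ \cos\lag x,k\rag:\ k\in\II\}.
$$
Let $\KK$ consist of $(1,\ldots,1)$ and the first $d-1$ vectors of the standard basis. The model assumption in~\cite{DN} is
\begin{equation}\label{0.3}
\HH(\KK)\subset\lspan\{Q_1,\ldots,Q_q\}.
\end{equation}

\begin{mta}
Assume \eqref{0.3}. For any $T>0$, $\e>0$, and $\psi_0,\phi\in H^s$ with $\|\psi_0\|_{L^2}=\|\phi\|_{L^2}$, there is a control $u\in L^2([0,T];\R^q)$ such that the solution of \eqref{0.1}, \eqref{0.2} exists on $[0,T]$ and
$$
\|\psi(T)-\phi\|_{H^s}<\e.
$$
\end{mta}

One cannot take $\e=0$, since a smooth state stays smooth. Assumption \eqref{0.3} may be replaced by the abstract saturation condition of~\cite{DN} and, when $\kappa\ne0$, by a weaker one; see Theorem~\ref{T:main}. For Fourier modes we obtain a complete answer. Call $\II$ \emph{connected} if it is not the union of two non-empty mutually orthogonal sets, and denote by $\supp\hat V\subset\Z^d$ the Fourier support of $V$.

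\begin{mtb}
Let $\lspan\{Q_1,\ldots,Q_q\}=\HH(\II)$. The conclusion of Theorem~A holds if and only if one of the following conditions is satisfied:
\begin{enumerate}
\item[\rm(i)] $\kappa=0$, and $\II$ is connected and generates the group $\Z^d$;
\item[\rm(ii)] $\kappa\neq0$, $\II$ spans $\R^d$, and $\II\cup\supp\hat V$ generates the group $\Z^d$.
\end{enumerate}
\end{mtb}

The condition on $\II$ in (i) is the one that characterises saturation in~\cite{DN}. Thus the nonlinearity helps. For instance, when $d\ge2$, the potentials $\one$, $\cos x_j$, $\sin x_j$ control the equation in small time if $\kappa\ne0$, and fail to do so if $\kappa=0$. The nonlinearity also helps when several solutions are driven by one control.

\begin{mtc}
Assume \eqref{0.3}, or let $Q$ be as in Theorem~B with {\rm(i)} or {\rm(ii)} satisfied. Let $\psi_1,\ldots,\psi_N,\phi_1,\ldots,\phi_N\in H^s$. If $\kappa=0$, suppose that
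$$
\lag\psi_k,\psi_l\rag_{L^2}=\lag\phi_k,\phi_l\rag_{L^2}\quad\text{for all }k,l.
$$
If $\kappa\ne0$, suppose only that $\|\psi_k\|_{L^2}=\|\phi_k\|_{L^2}\neq0$ for all $k$ and that no two of the $\psi_k$ differ by a constant factor of modulus one. Then, for any $T,\e>0$, there is a control $u\in L^2([0,T];\R^q)$ such that, for every $k$, the solution of \eqref{0.1} issued from $\psi_k$ exists on $[0,T]$ and is $\e$-close to $\phi_k$ in $H^s$ at time $T$.
\end{mtc}

These restrictions cannot be dropped: the linear equation conserves scalar products, and two solutions that differ by a constant phase do so at all times. We do not treat the range $s\le d/2$, and we obtain no bound on the size of the controls.

For the linear equation, approximate controllability in large time was established by Galerkin and Lyapunov methods~\cite{CMSB,BCCS,N10}, and simultaneous versions are given in~\cite{BCS,MN}. The phase control of~\cite{DN} is a multiplicative form of the method of Agrachev and Sarychev~\cite{AS}. Beauchard and Pozzoli~\cite{BP} combined it with transport by diffeomorphisms and proved small-time global approximate controllability in $L^2$ for $\kappa=0$. With Carles~\cite{BCP}, they extended this to the logarithmic equation. For power nonlinearities, Coron, Xiang, and Zhang~\cite{CXZ} controlled the density and momentum in a semiclassical regime, and Buffe, Duca, and Robert~\cite{BDR} obtained, among other results, transitions between eigenstates in Sobolev norms.

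The results closest to Theorem~A are two recent papers of Nersesyan, both for integer $s>d/2$. In~\cite{N26a}, the conclusion of Theorem~A is proved for nowhere vanishing $\psi_0$ and $\phi$. In~\cite{N26b}, this restriction is removed for $d=1$, and exact controllability on the circle is derived with two additional non-smooth potentials. As pointed out there, the removal of zeros is a one-dimensional argument. For $d\ge2$, vortices persist under perturbation, so nowhere vanishing states are not even dense. Theorem~A settles this case. To our knowledge, Theorems~B and~C have no earlier counterpart for $\kappa\ne0$.

Our proof uses neither transport nor the polar form of the state. Phase control allows one to imitate potentials of the form
$$
M^2g(t)\cos\big(M\lag x,m\rag-c|m|^2M^2t\big),\qquad m\in\Z^d_*,\quad M\gg1 .
$$
When $c$ is close to $1$, this moving lattice places the state near a narrow spectral gap. The effective dispersion is then very large, while the Bloch waves, and hence the nonlinear term, remain bounded. In this way we realise the group $e^{-i\tau\lag m,\nabla\rag^2}$ in arbitrarily short time. The effect is known in the physics of cold atoms as dispersion management~\cite{E}; for effective mass theorems in a fixed lattice, see~\cite{AP,Sp}. What we need in addition is convergence in $H^s$, for data that are only in $H^s$, once the lattice has been switched off. We obtain it from bounds on time derivatives, in the spirit of Kreiss~\cite{Kr}, and a dyadic approximation of the data, in the spirit of Bona and Smith~\cite{BS}.

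Resonant averaging, as in~\cite{BCCS,BCS}, then gives a large group of unitary operators. Under saturation, this is already enough for Theorem~A. For Theorems~B and~C, we use these operators to concentrate one component of the state. The nonlinear term then rotates this component, arbitrarily fast, at a speed that depends on its modulus. Different states turn at different speeds, and Kronecker's theorem allows us to steer them independently.

The plan of the article is the following. Section~\ref{S:1} sets up a calculus of reachable maps and states the result on dispersion. Section~\ref{S:2} contains the general controllability theorem. The two constructions on which it relies are carried out in Sections~\ref{S:3} and~\ref{S:4}. Theorems~A, B, and~C are deduced in Section~\ref{S:5}.

\subsubsection*{Notation}

All tori carry the Haar measure of total mass one, and $J_T=[0,T]$.

\smallskip\noindent
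$e_\xi=e^{i\lag x,\xi\rag}$, $\lag\xi\rag=(1+|\xi|^2)^{1/2}$, and $\|\psi\|_s^2=\sum_\xi\lag\xi\rag^{2s}|\hat\psi(\xi)|^2$.

\smallskip\noindent
$\lag\cdot,\cdot\rag$ is the Euclidean or the $L^2$ scalar product. The words \emph{unit}, \emph{orthogonal}, and \emph{unitary} refer to $L^2$. For a unit vector $f$, we put $\Pi_f\psi=\lag\psi,f\rag f$.

\smallskip\noindent
$D_m=-i\lag m,\nabla\rag$, $\tau_\gamma\psi=\psi(\cdot-\gamma)$, $\NN(z)=|z|^{2p}z$, and $\B(\varphi)=|\nabla\varphi|^2$.

\smallskip\noindent
A \emph{tuple} is a finite family $\bpsi=(\psi_1,\ldots,\psi_N)$ in $H^s$. Maps act on tuples componentwise.

\section{Preliminaries}\label{S:1}

The number $s>d/2$ is fixed from now on, so that $H^s$ is an algebra. We use the standard local theory; see, e.g., \cite[Proposition~1.1]{DN}. For $\psi_0\in H^s$ and $u\in L^2_{loc}$, problem \eqref{0.1}, \eqref{0.2} has a unique maximal solution $\RR_t(\psi_0,u)$, which can be continued as long as its $H^s$ norm is bounded. The set of pairs $(\psi_0,u)$ for which it exists on $J_T$ is open, and the solution depends continuously on the pair. Higher regularity is propagated. The same holds backwards in time, and for the equation
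\begin{equation}\label{1.1}
i\p_t\psi=-\Delta\psi+V\psi+\kappa\NN(\psi)+W(t,x)\psi
\end{equation}
with a real potential $W\in C(J_T;H^s)$.

\begin{definition}
Let $t\ge0$. We write $\bpsi\reach{t}\bphi$ if, for any $\e>0$, there are $T\in(0,t+\e)$ and $u\in L^2(J_T;\R^q)$ such that $\RR_T(\psi_k,u)$ is defined and $\|\RR_T(\psi_k,u)-\phi_k\|_s<\e$ for all $k$. A map $F:H^s\to H^s$ is \emph{instantaneous} if $\bpsi\reach0F(\bpsi)$ for every tuple $\bpsi$.
\end{definition}

This is a version for tuples of the small-time reachable operators of~\cite{BP}. Continuous dependence and the definition give two rules:
\begin{gather}
\bpsi\reach{t}\bphi,\quad\bphi\reach{t'}\bphi'\quad\Longrightarrow\quad\bpsi\reach{t+t'}\bphi',\label{1.2}\\
\bpsi\reach{t_n}\bphi_n,\quad t_n\to t,\quad\bphi_n\to\bphi\quad\Longrightarrow\quad\bpsi\reach t\bphi.\label{1.3}
\end{gather}
In particular, compositions and pointwise limits of instantaneous maps are instantaneous. All our product formulas come from the following elementary fact.

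\begin{lemma}\label{L:product}
Let $z\in C(J_T;H^s)$, and let $B$ be a ball containing the $1$-neighbourhood of $z(J_T)$. For $\delta=T/n$, let $F_0,\ldots,F_{n-1}:B\to H^s$ be maps, depending on $n$, with Lipschitz constant $1+C\delta$ and such that
$$
\max_k\|F_k(z(k\delta))-z((k+1)\delta)\|_s=o(\delta).
$$
Then $F_{n-1}\circ\cdots\circ F_0(z(0))$ is defined for large $n$ and converges to $z(T)$.
\end{lemma}

\begin{proof}
As long as they do not exceed $1$, the errors after $k$ steps satisfy $\e_{k+1}\le(1+C\delta)\e_k+o(\delta)$. Hence $\e_k\le e^{CT}n\,o(\delta)=o(1)$.
\end{proof}

By a \emph{vector field} we mean a map $X:H^s\to H^s$ that is Lipschitz on bounded sets. Its local flow is denoted by $e^{tX}$. Let $\cost(X)\in[0,\infty]$ be the least $a$ such that $\bpsi\reach{at}e^{tX}\bpsi$ whenever $t>0$ and $e^{tX}\bpsi$ is defined.

\begin{lemma}\label{L:cost}
{\rm(a)} $\cost(aX+bY)\le a\cost(X)+b\cost(Y)$ for $a,b>0$.

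{\rm(b)} If $U$ is a bounded invertible operator on $H^s$ and $U$, $U^{-1}$ are instantaneous, then $\cost(U^{-1}\circ X\circ U)\le\cost(X)$.

{\rm(c)} If $X_n\to X$ pointwise and the $X_n$ are equi-Lipschitz on bounded sets, then $\cost(X)\le\liminf\cost(X_n)$.
\end{lemma}

\begin{proof}
For (a), apply Lemma~\ref{L:product} with $F_k=e^{\delta aX}\circ e^{\delta bY}$. Assertion (b) follows from \eqref{1.2}. In (c), the convergence is uniform on any compact piece of a trajectory of $X$, so the flows converge by Gronwall's inequality, and \eqref{1.3} applies.
\end{proof}

By (a), (c), and Riemann sums, the cost of an average of vector fields is at most the supremum of their costs, provided that they are equi-Lipschitz on bounded sets and depend pointwise continuously on a parameter in a torus. Let $\cA$ be the set of bounded operators $A$ on $H^s$ such that $e^{itA}$ is instantaneous for all $t\in\R$. By the lemma, $\cA$ is a real vector space, stable under the conjugations in (b) and under strong limits of sequences. Let $\PP$ be the space of real $\theta\in H^s$ such that multiplication by $\theta$ belongs to $\cA$. It is closed in $H^s$.

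We recall the spaces introduced in~\cite{DN}. Put $\HH_0=\lspan\{Q_1,\ldots,Q_q\}$, let $\HH_{j+1}$ be the largest vector space whose elements can all be written as $\theta_0-\B(\theta_1)-\cdots-\B(\theta_n)$ with $\theta_0,\ldots,\theta_n\in\HH_j$, and let $\HH_\infty=\bigcup_j\HH_j$. Part (i) below is Theorem~2.2 of~\cite{DN}, adapted to tuples and to all $s>d/2$. The splitting in part (ii) is similar to that of~\cite[Proposition~2.2]{N26b}.

\begin{proposition}\label{P:phase}
{\rm(i)} $\HH_\infty\subset\PP$.

{\rm(ii)} Let $W\in C(J_T;H^s)$ take values in $\PP$, and let $\bpsi(t)$ be a tuple of solutions of \eqref{1.1} on $J_T$. Then $\bpsi(0)\reach T\bpsi(T)$.
\end{proposition}

\begin{proof}
(i) For a smooth real $\varphi$, a constant $u\in\R^q$, and $0<\delta\le1$, the function $v(t)=e^{-i\varphi/\sqrt\delta}\,\RR_{\delta t}(e^{i\varphi/\sqrt\delta}\psi_0,u/\delta)$ solves
\begin{gather*}
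i\p_tv=A_\delta v+\delta\big(Vv+\kappa\NN(v)\big),\\
A_\delta=-\delta\Delta-i\sqrt\delta\,\big(2\lag\nabla\varphi,\nabla\rag+\Delta\varphi\big)+\B(\varphi)+\lag u,Q\rag .
\end{gather*}
The operator $A_\delta$ is self-adjoint, and $[\p^\alpha,A_\delta]$ has order at most $|\alpha|$, with coefficients bounded uniformly in $\delta$. So $e^{-itA_\delta}$, $|t|\le1$, is uniformly bounded on Sobolev spaces of integer order and, by interpolation, on $H^s$. It converges strongly to $e^{-itA_0}$, by Duhamel's formula for smooth data and then by density. Since the remaining terms carry the factor $\delta$, the function $v$ exists on $[0,1]$ for small $\delta$, and $v(1)\to e^{-i(\B(\varphi)+\lag u,Q\rag)}\psi_0$ in $H^s$.

Taking $\varphi=0$, we get $\HH_0\subset\PP$. Taking $u=0$, we see that $e^{-i\B(\varphi)}$ is instantaneous for every smooth $\varphi\in\PP$. Hence $\HH_j\subset\PP$ implies $\HH_{j+1}\subset\PP$.

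(ii) Apply Lemma~\ref{L:product} with $F_k=e^{-i\delta W(k\delta)}\RR_\delta(\cdot,0)$. The Lipschitz bound follows from Duhamel's formula, as $e^{i\delta\Delta}$ is an isometry of $H^s$. The same formula and the compactness of the trajectory show that, for $t=k\delta$, both $F_k(\psi(t))$ and $\psi(t+\delta)$ equal $e^{i\delta\Delta}\psi(t)-i\delta\big(V\psi+W\psi+\kappa\NN(\psi)\big)(t)+o(\delta)$, uniformly in $k$.
\end{proof}

We call $m\in\Z^d_*$ a \emph{controlled direction} if $\cos n\lag x,m\rag$ and $\sin n\lag x,m\rag$ belong to $\PP$ for all integers $n\ge0$. The next result is proved in Section~\ref{S:3}.

\begin{proposition}\label{P:disp}
If $m$ is a controlled direction, then $e^{i\tau D_m^2}$ is instantaneous for every $\tau\in\R$.
\end{proposition}

\section{Approximate controllability}\label{S:2}

We work under one of the following two conditions.
\begin{description}
\item[(H$_1$)] $\HH_\infty$ is dense in $H^s(\T^d;\R)$.
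\item[(H$_2$)] There are pairwise orthogonal $m_1,\ldots,m_d\in\Z^d_*$ such that the closure of $\HH_\infty$ in $H^s$ contains $\cos n\lag x,m_j\rag$ and $\sin n\lag x,m_j\rag$ for all $j$ and $n\ge0$. Moreover, no non-zero translation of $\T^d$ leaves both $V$ and $Q$ invariant.
\end{description}
The saturation condition of~\cite{DN} is the density of $\HH_\infty$ in $C^{\lceil s+2\rceil}$, so it implies (H$_1$). In turn (H$_1$) implies (H$_2$), because a translation fixing $Q$ fixes every element of $\HH_\infty$. We call a tuple \emph{non-degenerate} if its components are non-zero and no two of them differ by a constant factor of modulus one. By uniqueness, Eq.~\eqref{0.1} preserves this property.

\begin{theorem}\label{T:main}
Let $\bpsi,\bphi\in(H^s)^N$, and assume that either
\begin{enumerate}
\item[\rm(a)] $\kappa=0$, {\rm(H$_1$)} holds, and $\lag\psi_k,\psi_l\rag=\lag\phi_k,\phi_l\rag$ for all $k,l$; or
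\item[\rm(b)] $\kappa\ne0$, {\rm(H$_2$)} holds, $\bpsi$ is non-degenerate, and $\|\psi_k\|_{L^2}=\|\phi_k\|_{L^2}$ for all $k$.
\end{enumerate}
Then, for any $T,\e>0$, there is $u\in L^2(J_T;\R^q)$ such that $\RR_T(\psi_k,u)$ is defined and $\|\RR_T(\psi_k,u)-\phi_k\|_s<\e$ for all $k$.
\end{theorem}

We prepare the proof with three lemmas. A unitary operator is called \emph{elementary} if it is the identity on the orthogonal complement of a finite-dimensional subspace of $H^s$. By the spectral theorem, it is then a finite product of operators $e^{i\alpha\Pi_f}$ with unit vectors $f\in H^s$. Note that $\Pi_f$, as an operator on $H^s$, depends continuously on $f\in H^s$. The first lemma will be used on $\T^d$ and on $\T$.

\begin{lemma}\label{L:gen}
Let $S\subset H^s$ be a path-connected set of unit vectors with dense span, and let $\cG$ be the group generated by the $e^{i\alpha\Pi_g}$, $g\in S$, $\alpha\in\R$. Then every unit vector of $H^s$ is the $H^s$-limit of unit vectors $f$ such that $e^{i\alpha\Pi_f}\in\cG$ for all $\alpha$.
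\end{lemma}

\begin{proof}
Let $O$ be the closure of the set of such $f$. It contains $S$. Since $U\Pi_gU^{-1}=\Pi_{Ug}$ for unitary $U$, it is invariant under $e^{i\alpha\Pi_f}$ for all $f\in O$, and under constant phases. Suppose that $f,g\in O$ are neither parallel nor orthogonal. On the sphere of complex lines in $\lspan\{f,g\}$, the groups $e^{i\alpha\Pi_f}$ and $e^{i\alpha\Pi_g}$ act as the rotations about two different axes, so they generate $SO(3)$. Hence $O$ contains all unit vectors of $\lspan\{f,g\}$.

Consequently, if $O$ contains the unit sphere of a finite-dimensional space $E$, and $g\in S$ is not orthogonal to $E$, then $O$ contains a dense subset of the unit sphere of $E+\C g$, hence all of it. By path-connectedness, any finite subset of $S$ is contained in a finite sequence of elements of $S$ in which consecutive terms are not orthogonal. So $O$ contains the unit sphere of $\lspan S$.
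\end{proof}

For $m\in\Z^d_*$ and $r\in\Z$, let $E_r=E_r^m$ be the projection onto the frequencies $\xi$ with $\lag\xi,m\rag=r$. Put $\ell=|m|^2$ and $z=\lag x,m\rag$. Multiplication by $e^{iz}$ maps $\Ran E_r$ onto $\Ran E_{r+\ell}$, so
$$
L^2(\T^d)=\bigoplus_{r=0}^{\ell-1}L^2(\T)\otimes\Ran E_r,
$$
where $h\otimes\phi$ is identified with $h(z)\phi$. For a unitary operator $U$ on $L^2(\T)$, let $U^{(r)}$ act as $U\otimes\mathrm{Id}$ on the $r$-th summand and as the identity on the others.

\begin{lemma}\label{L:ladder}
Let $m$ be a controlled direction.

{\rm(i)} $E_r\in\cA$ for all $r\in\Z$, and $e^{i\alpha(D_m)}$ is instantaneous for any $\alpha:\Z\to\R$.

{\rm(ii)} If $U$ is elementary on $L^2(\T)$ and $0\le r<\ell$, then $U^{(r)}$ is instantaneous.
\end{lemma}

\begin{proof}
(i) Let $n\ge1$, $\beta\in\R$, and $\lambda=(r+n\ell)^2-r^2$. By Proposition~\ref{P:disp}, the space $\cA$ contains
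$$
A_\beta=\frac1\pi\int_0^{2\pi}e^{itD_m^2}\cos(nz-\lambda t+\beta)\,e^{-itD_m^2}\dd t=e^{i\beta}e^{inz}E_r+e^{-i\beta}E_re^{-inz}.
$$
The equality is checked on each $e_\xi$: the transition $\xi\to\xi+nm$ survives the integration only if $\lag\xi,m\rag=r$, and $\xi\to\xi-nm$ only if $\lag\xi,m\rag=r+n\ell$. The operators $A_0$, $A_{\pi/2}$, and $E_r-E_{r+n\ell}$ act as the three Pauli matrices on $\Ran E_r\oplus\Ran E_{r+n\ell}$ and vanish on its complement. Conjugating $A_0$ by $e^{i\pi A_{\pi/2}/4}$, we get $E_r-E_{r+n\ell}\in\cA$. As $n\to\infty$, this tends strongly to $E_r$. Finally, $e^{i\alpha(D_m)}$ is the strong limit of $\prod_{|r|\le n}e^{i\alpha(r)E_r}$.

(ii) For a unit vector $g\in H^s(\T)$, we have $(e^{i\alpha\Pi_g})^{(r)}=\exp\big(i\alpha\,g(z)E_r\bar g(z)\big)$. This operator on $H^s(\T^d)$ depends continuously on $g$. By (i), it is instantaneous when $g=e^{i\theta}$ and $\theta$ is a real trigonometric polynomial. These $g$ form a path-connected set with dense span, and $U\mapsto U^{(r)}$ is a homomorphism. It remains to apply Lemma~\ref{L:gen}.
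\end{proof}

Now let $m_1,\ldots,m_d$ be as in (H$_2$). They are controlled directions by Proposition~\ref{P:phase}. Put $\ell_j=|m_j|^2$ and
\begin{align*}
\Gamma&=\{\gamma\in\T^d:\lag\gamma,m_j\rag\in2\pi\Z\text{ for all }j\},\\
\Xi&=\{\xi\in\Z^d:0\le\lag\xi,m_j\rag<\ell_j\text{ for all }j\}.
\end{align*}
The set $\Xi$ is a system of representatives of $\Z^d/(\Z m_1+\cdots+\Z m_d)$, which is the dual of the finite group $\Gamma$. Under (H$_1$), one may take the standard basis, and then $\Gamma$ and $\Xi$ reduce to $\{0\}$.

For finitely supported $a_j,a_j':\Z\to\C$, let $\lag a_j,a_j'\rag_r$ be the $\ell^2$ scalar product of their restrictions to $r+\ell_j\Z$. We call $a_j$ \emph{normalised} if $\lag a_j,a_j\rag_r=1$ for all $r$. Let $\cS$ be the set of trigonometric polynomials $G$ given by
\begin{equation}\label{2.1}
\hat G(\xi)=|\Gamma|^{-1/2}\prod_{j=1}^da_j(\lag\xi,m_j\rag)
\end{equation}
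with normalised $a_1,\ldots,a_d$. If $G'$ corresponds to $a_1',\ldots,a_d'$, then, for $\gamma,\gamma'\in\Gamma$,
\begin{equation}\label{2.2}
\lag\tau_\gamma G,\tau_{\gamma'}G'\rag=\frac1{|\Gamma|}\sum_{\xi\in\Xi}e^{i\lag\xi,\gamma'-\gamma\rag}\prod_{j=1}^d\lag a_j,a_j'\rag_{\lag\xi,m_j\rag}.
\end{equation}
In particular, the family $\{\tau_\gamma G\}_{\gamma\in\Gamma}$ is orthonormal for each $G\in\cS$.

\begin{lemma}\label{L:S}
The set $\cS$ is path-connected and spans the trigonometric polynomials. If $|\lag\psi,G\rag|=|\lag\psi',G\rag|$ for all $G\in\cS$, then $\psi'=e^{i\beta}\psi$ for some $\beta\in\R$.
\end{lemma}

\begin{proof}
Normalised sequences with support in a given large interval form a product of spheres, which gives the connectedness. Normalised sequences span all finitely supported ones, $G$ is multilinear in $(a_1,\ldots,a_d)$, and each $e_\xi$ has the form \eqref{2.1} with suitable non-normalised $a_j$. This gives the span.

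A sequence with $\lag a_j,a_j\rag_r\le1$ for all $r$ can be normalised by placing the missing mass at remote sites. As these sites go to infinity, the functions \eqref{2.1} converge weakly in $L^2$. So the equality of moduli holds for such sequences and, by homogeneity, for all finitely supported ones. Polarising in each $a_j$ in turn, we obtain $\hat\psi(\xi)\overline{\hat\psi(\eta)}=\hat\psi'(\xi)\overline{\hat\psi'(\eta)}$ for all $\xi,\eta\in\Z^d$.
\end{proof}

The nonlinearity enters through the following result, proved in Section~\ref{S:4}.

\begin{proposition}\label{P:rot}
Assume {\rm(H$_2$)} and $\kappa\ne0$. For any $G\in\cS$ and $t\ge0$, the map
$$
\Theta_G^t(\psi)=\psi+\sum_{\gamma\in\Gamma}\Big(e^{-i\kappa t|\lag\psi,\tau_\gamma G\rag|^{2p}}-1\Big)\lag\psi,\tau_\gamma G\rag\,\tau_\gamma G
$$
is instantaneous.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{T:main}]
In Steps 1--4 we prove that $\bpsi\reach0\bphi$.

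\step{Step 1. Case {\rm(a)}.} Under (H$_1$), the space $\PP$ contains all real functions in $H^s$, so every direction is controlled. For $m=(1,n,\ldots,n^{d-1})$ and $n\to\infty$, the projections $E_0^m$ converge strongly to $\Pi_\one$. Hence $\Pi_\one\in\cA$ and, by conjugation, $\Pi_{e^{i\theta}}\in\cA$ for every smooth real $\theta$. By Lemma~\ref{L:gen}, all elementary operators are instantaneous. Since the Gram matrices agree, one of them takes $\bpsi$ to $\bphi$. This step does not use that $\kappa=0$.

\step{Step 2. Independent rotations.} We turn to case (b). Call $\bpsi$ \emph{free} if the larger tuple $(\tau_\gamma\psi_k)_{\gamma\in\Gamma,\,k\le N}$ is non-degenerate. We claim that, for free $\bpsi$,
\begin{equation}\label{2.3}
\bpsi\reach0\big(e^{i\alpha_1\Pi_G}\psi_1,\ldots,e^{i\alpha_N\Pi_G}\psi_N\big)\quad\text{for any }G\in\cS,\ \alpha\in\R^N.
\end{equation}
Consider normalised sequences $a_1,a_1',a_2,\ldots,a_d$ supported in $[-n,n]$ and such that $\lag a_1,a_1'\rag_r=0$ for all $r$. For large $n$, they form a product of spheres and complex Stiefel manifolds, hence a connected real-analytic manifold. Let $G$ and $G'$ correspond to $(a_1,a_2,\ldots,a_d)$ and $(a_1',a_2,\ldots,a_d)$. By Lemma~\ref{L:S}, for large $n$ none of the analytic functions
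$$
\lag\psi_k,\tau_\gamma G\rag,\quad\lag\psi_k,\tau_\gamma G'\rag,\quad|\lag\psi_k,\tau_\gamma G\rag|^2-|\lag\psi_l,\tau_{\gamma'}G\rag|^2,\qquad(k,\gamma)\ne(l,\gamma'),
$$
vanishes identically. By \eqref{1.3}, it suffices to prove \eqref{2.3} on the dense set where they are all non-zero. There, the numbers $\omega_{k\gamma}=|\lag\psi_k,\tau_\gamma G\rag|^{2p}$ are positive and distinct.

For $0<\delta<\pi/2$, the function $G_\delta=G\cos\delta+G'\sin\delta$ belongs to $\cS$. By \eqref{2.2}, $\tau_\gamma G'$ is orthogonal to all $\tau_{\gamma'}G$. Therefore
$$
\Omega_{k\gamma}(t):=|\lag\Theta_G^t\psi_k,\tau_\gamma G_\delta\rag|^{2p}
=\big|e^{-i\kappa t\omega_{k\gamma}}\lag\psi_k,\tau_\gamma G\rag\cos\delta+\lag\psi_k,\tau_\gamma G'\rag\sin\delta\big|^{2p}.
$$
This is a trigonometric polynomial in $t$ whose highest frequency is exactly $p|\kappa|\omega_{k\gamma}$. So the $\Omega_{k\gamma}$ are linearly independent analytic functions, and for $t$ outside a countable set their values are independent over $\mathbb Q$. Fix such a $t>0$. By Kronecker's theorem, the points $(e^{-i\kappa t'\Omega_{k\gamma}(t)})_{k,\gamma}$, $t'\ge0$, are dense in the torus of dimension $N|\Gamma|$. We approximate the point with entries $e^{i\alpha_k}$ for $\gamma=0$ and $1$ for $\gamma\neq0$. Proposition~\ref{P:rot}, applied to $\Theta_{G_\delta}^{t'}\circ\Theta_G^t$, then gives
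$$
\bpsi\reach0\big(e^{i\alpha_k\Pi_{G_\delta}}\Theta_G^t\psi_k\big)_{k\le N}.
$$
Letting $t\to0$ and then $\delta\to0$, we obtain \eqref{2.3}.

\step{Step 3. Free tuples.} Let $\bpsi$ be free. For each $k$, some elementary operator takes $\psi_k$ to $\phi_k$. By Lemmas~\ref{L:gen} and~\ref{L:S}, $\phi_k$ is therefore approximated in $H^s$, to any accuracy, by a vector
$$
e^{i\alpha_{kn}\Pi_{G_n}}\cdots e^{i\alpha_{k1}\Pi_{G_1}}\psi_k,\qquad G_1,\ldots,G_n\in\cS.
$$
Allowing zero angles, we may use the same list $G_1,\ldots,G_n$ for all $k$. Two vectors $f,g$ differ by a constant phase if and only if $(\|f\|_{L^2}^2+\|g\|_{L^2}^2)^2=4|\lag f,g\rag|^2$. So the freeness of all the intermediate tuples amounts to the non-vanishing of finitely many analytic functions of $(\alpha_{kl})\in\R^{Nn}$. They are non-zero at the origin, hence on a dense set. After a small change of the angles, we can apply \eqref{2.3} $n$ times. Thus $\bpsi\reach0\bphi$.

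\step{Step 4. Breaking the symmetry.} Let $\bpsi$ be non-degenerate. By Step~3, it suffices to reach free tuples in arbitrarily short time. By (H$_2$), for a generic constant $u\in\R^q$, the potential $W=V+\lag u,Q\rag$ satisfies $\tau_\gamma W\ne W$ for all $\gamma\in\Gamma\setminus\{0\}$. Since $\tau_\gamma W-W$ has zero mean, there is a finite set $Y\subset\T^d$ on which none of these differences is constant.

We may assume that no $\psi_k$ has a zero in $Y$. Indeed, the unitary operators $\prod_j\prod_{|r|\le n}\exp(i\alpha_{jr}E_r^{m_j})$ are instantaneous. The value of the image of $\psi_k$ at a point $x$ is a trigonometric polynomial in $(\alpha_{jr})$. Its coefficients include $\hat\psi_k(\xi)e_\xi(x)$ for all $\xi$ with $\max_j|\lag\xi,m_j\rag|\le n$. So, for large $n$ and generic angles, all these values are non-zero on $Y$.

Let $\psi_k(t)=\RR_t(\psi_k,u)$, and let $\delta>0$ be so small that these solutions do not vanish on $Y$ for $t<\delta$. Suppose that $\bpsi(t)$ is free for no $t\in(0,\delta)$. If finitely many closed sets cover an interval, one of them contains an interval. Hence, on some interval, $\tau_\gamma\psi_k(t)=\lambda(t)\psi_l(t)$ with $|\lambda(t)|=1$ and fixed $k,l,\gamma$. Here $\gamma\neq0$, because $\bpsi(t)$ is non-degenerate. Testing against smooth functions, we see that $\lambda\in C^1$. Comparing the equations satisfied by the two sides, we find
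$$
i\dot\lambda\,\psi_l=\lambda\,(\tau_\gamma W-W)\,\psi_l .
$$
Thus $\tau_\gamma W-W$ is constant on $Y$, a contradiction.

\step{Step 5. Prescribed time.} Choose $\delta,t_0>0$ such that uncontrolled solutions starting $\delta$-close to $\bphi$ exist on $J_{t_0}$ and stay $\e$-close to $\bphi$. The hypotheses on $\bpsi$ are preserved by the equation. So, at any time $t<T$, we can steer the current tuple $\delta$-close to $\bphi$ in time less than $T-t$. We then switch off the control for time $t_0$, or until time $T$ if that comes first. After at most $T/t_0+1$ such rounds, we arrive at time $T$ within $\e$ of $\bphi$.
\end{proof}

\section{Proof of Proposition~\ref{P:disp}}\label{S:3}

Since $D_m^2$ has integer spectrum, we may assume that $\tau>0$. Put $\ell=|m|^2$ and fix $\rho>0$. We shall find $T_0,C_0>0$ with the following property. For each $T\in(0,T_0]$, there is a sequence of smooth potentials $W_M$ with values in $\PP$ such that, whenever $\|\psi_0\|_s\le\rho$, the solution $\psi_M$ of \eqref{1.1}, \eqref{0.2} with $W=W_M$ exists on $J_T$ for large $M$, and
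\begin{equation}\label{3.1}
\limsup_{M\to\infty}\|\psi_M(T)-e^{iT\Delta}e^{i\tau D_m^2}\psi_0\|_s\le C_0T.
\end{equation}
The potentials do not depend on $\psi_0$. Hence the proposition follows from Proposition~\ref{P:phase}(ii) and \eqref{1.3} on letting $T\to0$.

\step{Step 1. The potentials.} Let $0<\omega<1/2$, $c=1-\omega$, and $D_y=-i\p_y$. On $L^2(\T)$, consider
$$
A(g,k)=D_y^2+(2k-c)D_y+2g\cos y .
$$
For $g=0$, the eigenvalues are $n(n-c+2k)$, $n\in\Z$. If $k\in\C$ and $|k|<\omega/4$, those with $n\neq0$ have modulus at least $\omega/2$. By analytic perturbation theory~\cite{Ka}, for complex $|g|<\omega/8$ there is exactly one eigenvalue $\lambda(g,k)$ in the disc $|\lambda|<\omega/4$; it is simple and holomorphic in $(g,k)$. The shift $y\mapsto y+\pi$ shows that it is even in $g$. The second-order perturbation formula and Cauchy's inequalities give, for $|g|\le\omega/16$,
$$
\lambda(g,k)=-g^2\Big(\frac1{\omega+2k}+\frac1{2-\omega-2k}\Big)+O\Big(\frac{|g|^4}{\omega^3}\Big),
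$$
with an absolute constant. Applying Cauchy's inequality in $k$, we find an absolute constant $\e_0\in(0,1/16]$ such that
$$
\p_k^2\lambda(g,0)\le-8g^2\omega^{-3}+Cg^4\omega^{-5}\le-g^2\omega^{-3}\quad\text{for }0\le g\le\e_0\omega .
$$
Fix a non-zero $g_0\in C_0^\infty((0,1))$ with $0\le g_0\le1$, and put $g(t)=a\e_0\omega\,g_0(t/T)$, where $a\in[0,1]$. The integral of $\p_k^2\lambda(g(t),0)$ over $J_T$ vanishes for $a=0$, and is at most $-\e_0^2\|g_0\|_{L^2}^2T/\omega$ for $a=1$. We can therefore choose $\omega$ and $a$, depending on $T$, so that
\begin{equation}\label{3.2}
\int_0^T\p_k^2\lambda(g(t),0)\dd t=-2\ell\tau .
\end{equation}
Note that $\|\dot g\|_{L^1}\le\|\dot g_0\|_{L^1}$, whatever $T$ is. Let $\beta=\int_0^T\p_k\lambda(g(t),0)\dd t$. From now on, $M$ tends to infinity along a sequence of integers for which $e^{iM\beta}\to1$. We set
$$
y_M(t,x)=M\lag x,m\rag-c\ell M^2t,\qquad W_M=\ell M^2\big(2g(t)\cos y_M-\lambda(g(t),0)\big).
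$$
Since $m$ is controlled, $W_M(t)\in\PP$. A direct computation shows that $\Psi(t,x,y_M(t,x))$ solves \eqref{1.1} with $W=W_M$ if $\Psi$ solves, on $\T^d\times\T$,
\begin{gather}
i\p_t\Psi=\ell M^2L(t)\Psi+Z\Psi+V\Psi+\kappa\NN(\Psi),\label{3.3}\\
L(t)=A(g(t),0)-\lambda(g(t),0),\qquad Z=2MD_mD_y-\Delta_x.\nonumber
\end{gather}

\step{Step 2. The linear flow.} On functions $e_\xi(x)\varphi(y)$, the operator $\ell M^2L(t)+Z$ acts as
$$
\ell M^2\big(A(g(t),k)-\lambda(g(t),0)\big)+|\xi|^2,\qquad k=\frac{\lag\xi,m\rag}{\ell M}.
$$
Let $U_\xi(t,t')$ be the corresponding unitary propagator on $L^2(\T)$. For $K\ge0$,
\begin{equation}\label{3.4}
\|\lag D_y+k\rag^KU_\xi(t,t')\varphi\|_{L^2}\le C_K\|\lag D_y+k\rag^K\varphi\|_{L^2},
\end{equation}
where $C_K$ does not depend on $\xi$, $M$, $\omega$, or $T$. Indeed, the operator $\tilde A(t)=(D_y+k-c/2)^2+2g(t)\cos y+2\ge1$ differs from $A(g(t),k)$ by a scalar. For an integer $j\ge0$, the norms $\|\tilde A^j\varphi\|_{L^2}$ and $\|\lag D_y+k\rag^{2j}\varphi\|_{L^2}$ are uniformly equivalent. As $\tilde A(t)^j$ commutes with the generator at time $t$, along a solution we have
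$$
\Big|\frac{\mathrm d}{\mathrm dt}\|\tilde A^j\varphi\|_{L^2}\Big|\le\|(\p_t\tilde A^j)\varphi\|_{L^2}\le C_j|\dot g|\,\|\tilde A^j\varphi\|_{L^2}.
$$
This proves \eqref{3.4} for $K=2j$, and the general case follows by interpolation.

Next, for each fixed $\xi$,
\begin{equation}\label{3.5}
\lag U_\xi(T,0)\one,\one\rag\to e^{-iT|\xi|^2+i\tau\lag\xi,m\rag^2}\quad\text{as }M\to\infty .
\end{equation}
This is the adiabatic theorem. For large $M$ we have $|k|\le\omega/8$. Let $\chi_k(t)$ be the unit eigenfunction of $A=A(g(t),k)$ for $\lambda=\lambda(g(t),k)$ that has real Fourier coefficients, is smooth in $t$, and equals $\one$ where $g=0$. Then $\dot\chi_k\perp\chi_k$, and
$$
\exp\Big(-i\ell M^2\int_0^t\lambda\dd t'\Big)\Big(\chi_k+\frac{i}{\ell M^2}(A-\lambda)^{-1}\dot\chi_k\Big)
$$
solves $i\p_t\varphi=\ell M^2A\varphi$ up to an error $O(M^{-2})$ in $L^2$. Moreover, by \eqref{3.2},
$$
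\ell M^2\int_0^T\big(\lambda(g,k)-\lambda(g,0)\big)\dd t=M\beta\lag\xi,m\rag-\tau\lag\xi,m\rag^2+O(M^{-1}).
$$
Since $e^{iM\beta}\to1$, we obtain \eqref{3.5}.

\step{Step 3. Truncated data.} Let $R\le M$ range over $1,2,4,\ldots$ For a function $\Phi(x,y)$ with Fourier coefficients $\hat\Phi(\xi,n)$, and for $\nu\in\{1,2\}$ and $K\ge1$, put
\begin{gather*}
w(\xi,n)=1+|n|+|\xi|/R,\\
\|\Phi\|_{\nu,K}=\big\|\,\|w^K\hat\Phi\|_{\ell^2_n}\big\|_{\ell^\nu_\xi},\qquad\|\Phi\|_*=\|\lag\nabla_x\rag^s\Phi\|_{2,1}.
\end{gather*}
We write $\Phi^0$ for the mean of $\Phi$ in $y$, and $\Phi^\perp=\Phi-\Phi^0$. The weight $w$ is subadditive and $\|\cdot\|_{\ell^1_n}\le C\|w\,\cdot\|_{\ell^2_n}$, so Young's inequality gives
\begin{equation}\label{3.6}
\|F\Phi\|_{\nu,K}\le C_K\big(\|F\|_{1,K}\|\Phi\|_{\nu,1}+\|F\|_{1,1}\|\Phi\|_{\nu,K}\big).
\end{equation}
Since $s>d/2$, we also have $\|\Phi\|_{1,1}\le C\|\Phi\|_*$ and $\|F\Phi\|_*\le C\|F\|_*\|\Phi\|_*$. As $|k|\le|\xi|/R$, the weight $w$ is equivalent to $\lag n+k\rag+|\xi|/R$. Hence, by \eqref{3.4}, the propagator $\mathcal U(t,t')$ of $\ell M^2L(t)+Z$ is bounded in all these norms. None of these constants depends on $R$, $M$, $\omega$, or $T$.

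Let $\psi_0^R$ be the projection of $\psi_0$ onto the frequencies $|\xi|\le R$, regarded as a function of $(x,y)$. Then $\|\psi_0^R\|_*\le2\rho$. By the contraction principle, there are $T_0,C_0>0$, independent of $R$, $M$, $\omega$, and $T$, such that for $T\le T_0$ Eq.~\eqref{3.3} has a solution $\Psi^R$ on $J_T$ with $\Psi^R(0)=\psi_0^R$ and
\begin{equation}\label{3.7}
\|\Psi^R(t)\|_*\le C_0,\qquad\|\Psi^R(T)-\mathcal U(T,0)\psi_0^R\|_*\le C_0T.
\end{equation}
Since $\|\psi_0^R\|_{1,K}\le C_K$, estimate \eqref{3.6} and Gronwall's inequality yield
\begin{equation}\label{3.8}
\|\Psi^R(t)\|_{1,K}\le C_K\quad\text{for all }K\ge1,\ t\in J_T.
\end{equation}
In particular, $\Psi^R$ is smooth in all variables. We set $\psi_0^{1/2}=0$ and $\Psi^{1/2}=0$, and
$$
\Phi^R=\Psi^R-\Psi^{R/2},\qquad\sigma_R=\|\psi_0^R-\psi_0^{R/2}\|_{L^2}.
$$
From now on $T$ is fixed. Constants may depend on $T$ and $\omega$, but not on $R$ or $M$.

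\step{Step 4. Time derivatives.} Put $\mu=MR$. We write $\Phi=O_\nu(\sigma)$ on a set of times if, on this set,
$$
\|\p_t^j\Phi\|_{\nu,K}\le C_{j,K}\,\sigma\mu^j\quad\text{for all }j\ge0,\ K\ge1 .
$$
By \eqref{3.6}, $O_1(\sigma)\cdot O_\nu(\sigma')=O_\nu(\sigma\sigma')$. Note also that $\|Z\Phi\|_{\nu,K}\le C\mu\|\Phi\|_{\nu,K+2}$. We claim that
\begin{equation}\label{3.9}
\Psi^R=O_1(1),\qquad\Phi^R=O_2(\sigma_R)\qquad\text{on }J_T.
\end{equation}
The same argument is applied first to $(\Phi,\nu,\sigma)=(\Psi^R,1,1)$, and then to $(\Phi^R,2,\sigma_R)$. In both cases
\begin{equation}\label{3.10}
i\p_t\Phi=\ell M^2L(t)\Phi+Z\Phi+F.
\end{equation}
In the first case, $F=V\Phi+\kappa\NN(\Phi)$. In the second, $F=F_1\Phi+F_2\bar\Phi$, where $F_1,F_2$ are polynomials in $V$, $\Psi^R$, $\Psi^{R/2}$, and their conjugates. They are $O_1(1)$ by the first case, because the bounds at scale $R/2$ imply those at scale $R$.

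We argue by induction on $j$, for all $K$ at once, and write $\|\cdot\|$ for $\|\cdot\|_{\nu,K}$. For $j=0$, use \eqref{3.8} in the first case, and Duhamel's formula and Gronwall's inequality in the second. Let $j\ge1$, and assume the bounds for lower orders. By the Leibniz rule,
\begin{equation}\label{3.11}
\|\p_t^lF\|\le C\sigma\mu^l\quad(l<j),\qquad\|\p_t^jF\|\le C\|\p_t^j\Phi\|+C\sigma\mu^j .
\end{equation}

The compression of $L(t)$ to functions of $y$ with zero mean is the sum of the diagonal operator with entries $n(n-c)$, of modulus at least $\omega$, and of an operator of norm at most $3\omega/8$. It is thus invertible on $L^2(\T)$ and, by elliptic regularity, its inverse is bounded on each $H^K(\T)$. Therefore
\begin{equation}\label{3.12}
\|\eta\|\le C\|L(t)\eta\|\quad\text{if }\eta^0=0.
\end{equation}
In particular, the kernel of $L(t)$ is spanned by a smooth function $\chi(t,y)$ with mean one. Write $\Phi=\Phi^0\chi+\eta$, so that $\eta^0=0$ and $L\Phi=L\eta$. Then
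$$
\ell M^2L\eta=i\p_t\Phi-Z\Phi-F .
$$
We differentiate this $l$ times. The time derivatives $L^{(n)}$, $n\ge1$, of $L$ are multiplications by smooth functions of $y$, so \eqref{3.11}, \eqref{3.12}, and induction on $l$ give
\begin{equation}\label{3.13}
M^2\|\p_t^l\eta\|\le C\|\p_t^{l+1}\Phi\|+C\sigma\mu^{l+1},\qquad0\le l<j.
\end{equation}
Now put $\Phi_j=(\p_t^j\Phi^0)\chi+\p_t^j\eta$ and
$$
r_j=\p_t^j\Phi-\Phi_j=\sum_{n=1}^j\binom jn(\p_t^{j-n}\Phi^0)\,\p_t^n\chi .
$$
By the induction hypothesis, $\|r_j\|\le C\sigma\mu^{j-1}$ for every $K$, and $\|\p_tr_j\|\le C\|\p_t^j\Phi\|+C\sigma\mu^{j-1}$. Differentiating \eqref{3.10} $j$ times, with $L\Phi$ replaced by $L\eta$, and using $L\p_t^j\eta=L\Phi_j$, we get
$$
(i\p_t-\ell M^2L-Z)\Phi_j=\ell M^2\sum_{n=1}^j\binom jnL^{(n)}\p_t^{j-n}\eta+Zr_j-i\p_tr_j+\p_t^jF .
$$
By \eqref{3.11} and \eqref{3.13}, the norm of the right-hand side is at most $C\|\Phi_j\|+C\sigma\mu^j$.

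Near $t=0$ we have $g=0$. There, by uniqueness, $\Phi$ does not depend on $y$, so that $L\Phi=0$ and $r_j=0$. Thus $i\Phi_j(0)=(Z\p_t^{j-1}\Phi+\p_t^{j-1}F)(0)$ has norm at most $C\sigma\mu^j$. Duhamel's formula for $\mathcal U$ and Gronwall's inequality give $\|\Phi_j\|\le C\sigma\mu^j$ on $J_T$. This proves \eqref{3.9}.

\step{Step 5. The final time.} Let $h=R/M=\mu/M^2$. We show that, for every integer $l\ge0$,
\begin{equation}\label{3.14}
(\Psi^R)^\perp=O_1(h^l),\qquad(\Phi^R)^\perp=O_2(\sigma_Rh^l)\qquad\text{at }t=T.
\end{equation}
For $l=0$ this follows from \eqref{3.9}. Assume it for some $l$ and all $R$, and let $(\Phi,\nu,\sigma)$ be either of the two triples above. The term $F$ is a sum of products. Replacing every factor by its mean in $y$ produces a function independent of $y$, and changes $F$ by $O_\nu(\sigma h^l)$. So $F^\perp=O_\nu(\sigma h^l)$ at $t=T$. Near $T$, the operator $L=D_y^2-cD_y$ is constant in time and diagonal, and
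$$
\ell M^2L\Phi^\perp=i\p_t\Phi^\perp-Z\Phi^\perp-F^\perp .
$$
The right-hand side is $O_\nu(\mu\sigma h^l)$ at $t=T$. By \eqref{3.12}, $\Phi^\perp=O_\nu(\sigma h^{l+1})$, which proves \eqref{3.14}.

Let $R_*$ be the largest dyadic number not exceeding $M$, and consider the solution
$$
\tilde\psi(t,x)=\Psi^{R_*}(t,x,y_M(t,x))
$$
of \eqref{1.1}. Since $\lag\xi+nMm\rag\le CMw(\xi,n)$, the Cauchy--Schwarz inequality in $n$ gives $\|\Phi(x,y_M(T,x))\|_s\le CM^s\|\Phi\|_{2,s+1}$ for any $\Phi$ and any $R\le M$. Moreover, $\sigma_R\le CR^{-s}c_R$, where $c_R=\|\psi_0^R-\psi_0^{R/2}\|_s\to0$ as $R\to\infty$. We write $\Psi^{R_*}=\sum_{R\le M}\Phi^R$ and use \eqref{3.14} with $l\ge s+1$:
$$
\|\tilde\psi(T)-(\Psi^{R_*})^0(T)\|_s\le C\sum_{R\le M}M^s\Big(\frac RM\Big)^{l}R^{-s}c_R\le C\sum_{R\le M}\frac RM\,c_R\to0 .
$$
By \eqref{3.5} and dominated convergence, $(\mathcal U(T,0)\psi_0^{R_*})^0\to e^{iT\Delta}e^{i\tau D_m^2}\psi_0$ in $H^s$. Together with \eqref{3.7}, this proves \eqref{3.1} with $\tilde\psi$ in place of $\psi_M$.

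\step{Step 6. The high frequencies.} It remains to compare $\tilde\psi$ with $\psi_M$. On $\T^d$, we use the norm
$$
|f|_M=\|(1+|\xi|/M)^s\hat f(\xi)\|_{\ell^2}.
$$
The propagator of $-\Delta+W_M$ is bounded in this norm, uniformly in $M$. Indeed, it preserves each set of frequencies $\xi+Mm\Z$, and acts there as $U_\xi$, up to diagonal unimodular factors. The weight $1+|\xi+nMm|/M$ is equivalent to $\lag n+k\rag+|\xi'|/M$, where $\xi'$ is the component of $\xi$ orthogonal to $m$. So \eqref{3.4} applies. Furthermore,
$$
|\tilde\psi f|_M\le C\|\Psi^{R_*}\|_{1,s+1}|f|_M\le C|f|_M,\qquad|f_1f_2|_M\le CM^{d/2}|f_1|_M|f_2|_M,
$$
and multiplication by $V$ is uniformly bounded. The difference $f=\psi_M-\tilde\psi$ satisfies
$$
i\p_tf=(-\Delta+W_M)f+Vf+\kappa\big(\NN(\tilde\psi+f)-\NN(\tilde\psi)\big)
$$
and $|f(0)|_M\le CM^{-s}\|\psi_0-\psi_0^{R_*}\|_s=o(M^{-s})$. As long as $|f|_M\le M^{-d/2}$, Gronwall's inequality gives $|f(t)|_M\le C|f(0)|_M$. Since $s>d/2$, for large $M$ this bound persists, and $\psi_M$ exists, on all of $J_T$. Hence $\|f(T)\|_s\le M^s|f(T)|_M\to0$, and \eqref{3.1} is proved.\qed

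\section{Proof of Proposition~\ref{P:rot}}\label{S:4}

For a smooth function $\nu\ge0$ on $\T^d$ and a projection $P$ onto a set of frequencies, define the vector field
$$
X[\nu,P](\psi)=-i\kappa P\big(\nu\,\NN(P\psi)\big).
$$

\step{Step 1. The nonlinear term alone.} Since the $m_j$ form an orthogonal basis of $\R^d$, Lemma~\ref{L:ladder}(i) shows that all translations and all operators $e^{it\Delta}$, $t\in\R$, are instantaneous. Lemma~\ref{L:product} with $F_k=e^{-i\delta\Delta}\RR_\delta(\cdot,0)$ shows that the field $-i(V\psi+\kappa\NN(\psi))$ has cost at most~$1$. Averaging its conjugates by all translations replaces $V$ by its mean, and this constant can be removed because $\one\in\PP$. Thus $\cost(X[\one,\mathrm{Id}])\le1$.

\step{Step 2. Isolating one component.} Fix $j$, and put $m=m_j$, $\ell=\ell_j$, $z=\lag x,m\rag$, and $P_0=E^m_0+\cdots+E^m_{\ell-1}$. Assume that $P$ commutes with multiplication by $e^{iz}$ and that $c_0=\cost(X[\nu,P])<\infty$. In this step and the next, we prove that
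\begin{equation}\label{4.1}
\cost\big(X[\nu\,\nu_j(z),PP_0]\big)=0
\end{equation}
for any smooth probability density $\nu_j$ on $\T$. All operators used below commute with $P$, so we write the formulas for $P=\mathrm{Id}$. In general, one applies $P$ to the argument and to the value of each field.

Let $b$ be a unit trigonometric polynomial on $\T$ with non-negative frequencies. For an integer $A\ge1$, the function $b_A=e^{iAz}b(z)$ is orthogonal to $\one$. Consider the elementary operator on $L^2(\T)$ that sends $\one$ to $e^{i\alpha}b_A$, sends $b_A$ to $e^{i\beta}\one$, and fixes the vectors orthogonal to both. Let $U$ act in this way on all $\ell$ summands of $L^2(\T^d)$. By Lemma~\ref{L:ladder}(ii), $U$ and $U^{-1}$ are instantaneous. Explicitly,
\begin{gather*}
U\psi=e^{i\alpha}b_Av+e^{i\beta}v'+w,\\
v=P_0\psi,\qquad v'=P_0(\bar b_A\psi),\qquad w=P_A\psi:=\psi-v-b_Av' .
\end{gather*}
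Averaging $U^{-1}\circ X[\nu,\mathrm{Id}]\circ U$ over $(\alpha,\beta)\in\T^2$, we obtain a field of cost at most $c_0$:
\begin{equation}\label{4.2}
-i\kappa\big(P_0(\nu Y_1)+b_AP_0(\nu Y_2)+P_A(\nu Y_3)\big).
\end{equation}
Here $Y_1$, $Y_2$, $Y_3$ are the averages of $e^{-i\alpha}\bar b_A\NN(U\psi)$, $e^{-i\beta}\NN(U\psi)$, and $\NN(U\psi)$. At each point $x$, the factor $e^{iAz}$ is absorbed by a shift of $\alpha$. So the $Y_l$ are polynomials, independent of $A$, in $b,v,v',w$ and their conjugates. The average in $\beta$ shows that $Y_2=v'Y_2'$ for another such polynomial $Y_2'$.

If $0\le\lag\xi,m\rag<\ell$ and $n\ge0$, then $|\xi+nm|$ is equivalent to $|\xi|+n$. Hence, with constants independent of $A$,
$$
\|b_AP_0f\|_s\le C\big(\|f\|_s+A^s\|f\|_{L^2}\big),\qquad\|v'\|_s+A^s\|v'\|_{L^2}\le C\|\psi_{\ge A}\|_s,
$$
where $\psi_{\ge A}$ is the part of $\psi$ with frequencies $|\xi|\ge A$. In particular, $P_A\to\mathrm{Id}-P_0$ strongly in $H^s$, and
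$$
\|b_AP_0(\nu v'f)\|_s\le C\|\psi_{\ge A}\|_s\|f\|_s\quad\text{for }f\in H^s.
$$
It follows that the fields \eqref{4.2} are equi-Lipschitz on bounded sets, and that they converge pointwise as $A\to\infty$. The limit is obtained by setting $v'=0$ and $w=\psi-v$, and replacing $P_A$ by $\mathrm{Id}-P_0$. By the binomial formula, it equals $\sum_{l=0}^{p+1}X_l[\nu|b|^{2l}]$, where
\begin{align*}
X_l[\varrho](\psi)=-i\kappa\binom{p+1}l\bigg\{&\binom p{l-1}P_0\big(\varrho\,|v|^{2l-2}|w|^{2(p+1-l)}v\big)\\
&+\binom pl(\mathrm{Id}-P_0)\big(\varrho\,|v|^{2l}|w|^{2(p-l)}w\big)\bigg\}
\end{align*}
and terms with a zero binomial coefficient are omitted. By Lemma~\ref{L:cost}(c), this sum has cost at most $c_0$. Note that $X_l[\varrho]$ is linear in $\varrho$ and that $X_{p+1}[\varrho]=X[\varrho,P_0]$.

\step{Step 3. Concentration.} Take $b(z)=n^{-1/2}(1+e^{iz}+\cdots+e^{i(n-1)z})$ and put $I_l=\int_\T|b|^{2l}$. Then $I_{p+1}\ge C^{-1}n^p$, and $I_l\le I_{p+1}^{l/(p+1)}$ by H\"older's inequality. We apply Step~2 to the translates $b(\cdot-a)$, average with respect to $\nu_j(a)\dd a$, and divide by $I_{p+1}$. This shows that the field
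$$
\sum_{l=0}^{p+1}X_l[\nu\varrho_l(z)],\qquad\varrho_l=I_{p+1}^{-1}\,|b|^{2l}*\nu_j,
$$
has cost at most $c_0/I_{p+1}$. Let $n\to\infty$. For $l\le p$, we have $\varrho_l\to0$ in $C^\infty$. Since $b\to0$ uniformly away from $z=0$, the densities $|b|^{2p+2}/I_{p+1}$ converge to the Dirac mass at zero, and $\varrho_{p+1}\to\nu_j$ in $C^\infty$. Lemma~\ref{L:cost}(c) now gives \eqref{4.1}.

\step{Step 4. Conclusion.} We start from Step~1 and apply \eqref{4.1} for $j=1,\ldots,d$. This is possible because $E_r^{m_l}$ commutes with $e^{i\lag x,m_j\rag}$ for $l\ne j$. We find that $\cost(X[\nu,P_\Xi])=0$, where $\nu=\prod_j\nu_j(\lag x,m_j\rag)$ and $P_\Xi$ is the projection onto the finite set of frequencies $\Xi$.

Let each $\nu_j$ tend to the Dirac mass at zero. Then $\nu\dd x$ converges weakly to the uniform probability measure on $\Gamma$. Put $f=|\Gamma|^{-1/2}\sum_{\xi\in\Xi}e_\xi\in\cS$, so that $(P_\Xi\psi)(\gamma)=|\Gamma|^{1/2}\lag\psi,\tau_\gamma f\rag$. As $P_\Xi$ has finite rank, Lemma~\ref{L:cost}(c) applies, and the limit field
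$$
-i\kappa|\Gamma|^p\sum_{\gamma\in\Gamma}\NN\big(\lag\psi,\tau_\gamma f\rag\big)\,\tau_\gamma f
$$
has zero cost. The $\tau_\gamma f$ are orthonormal, so its flow at time $t$ is $\Theta_f^{|\Gamma|^pt}$. This proves the proposition for $G=f$.

Now let $G$ be given by \eqref{2.1}. For each $j$ and $0\le r<\ell_j$, choose an elementary operator $U_{jr}$ on $L^2(\T)$ that sends $\one$ to the unit vector $\sum_na_j(r+n\ell_j)e^{inz}$. Let $U$ be the product of all the $U_{jr}^{(r)}$, each taken in the direction $m_j$. Then $U$ and $U^{-1}$ are instantaneous, $U$ commutes with $\tau_\gamma$ for $\gamma\in\Gamma$, and $Uf=G$. Hence $\Theta_G^t=U\circ\Theta_f^t\circ U^{-1}$ is instantaneous.\qed

\section{Trigonometric fields}\label{S:5}

We use the following fact, established in Step~2 of the proof of Proposition~2.5 in~\cite{DN}: \emph{if $\II$ is connected and $\HH(\II)\subset\HH_0$, then $\HH_\infty$ contains $\cos\lag x,k\rag$ and $\sin\lag x,k\rag$ for every $k$ in the group generated by $\II$.}

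\begin{proof}[Proof of Theorems~A and~C, and of sufficiency in Theorem~B]
If $\II$ is connected and generates $\Z^d$, this fact gives (H$_1$), and hence (H$_2$). This covers assumption \eqref{0.3} and condition (i) of Theorem~B.

Under condition (ii), split $\II$ into mutually orthogonal connected sets. The group generated by each of them contains an orthogonal basis of its real span, obtained by orthogonalising over $\mathbb Q$ and clearing denominators. Since $\II$ spans $\R^d$, these bases together give vectors $m_1,\ldots,m_d$ as in (H$_2$). If $\tau_\gamma$ fixes $V$ and $Q$, then $\lag\gamma,k\rag\in2\pi\Z$ for all $k\in\II\cup\supp\hat V$, so $\gamma=0$. Thus (H$_2$) holds.

In all cases it remains to apply Theorem~\ref{T:main}; the case $\psi_0=0$ of Theorem~A is trivial.
\end{proof}

\begin{proof}[Proof of necessity in Theorem~B]
Let $\psi(t)=\RR_t(\one,u)$, where $u$ is arbitrary.

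\step{Step 1. An invariant subspace.} Suppose that $\II\cup\supp\hat V$ generates a proper subgroup $\Lambda\subset\Z^d$. The functions with Fourier support in $\Lambda$ form a closed subalgebra of $H^s$, stable under conjugation and under $e^{it\Delta}$, and containing $V$ and the $Q_j$. So $\psi(t)$ stays in it, and is orthogonal to $e_\xi$ for $\xi\notin\Lambda$. Hence $e_\xi$ cannot be approached.

\step{Step 2. Momentum.} Suppose that some $a\in\R^d\setminus\{0\}$ is orthogonal to $\II$. Since $\psi(t)$ is smooth in $x$ and $\lag a,\nabla\rag Q=0$,
$$
\frac{\mathrm d}{\mathrm dt}\lag D_a\psi,\psi\rag=-\int_{\T^d}\lag a,\nabla V\rag|\psi|^2\dd x .
$$
Thus $|\lag D_a\psi(T),\psi(T)\rag|\le T|a|\,\|\nabla V\|_{L^\infty}$ for every control. The momentum is continuous on $H^s$, as $s>1/2$. So, for small $T$, a state $e_\xi$ with $\lag a,\xi\rag\ne0$ cannot be approached. This completes the case $\kappa\ne0$.

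\step{Step 3. The linear equation.} Let $\kappa=0$, and let $\psi^0$ be the solution with the same initial state and control, but with $V=0$. By Duhamel's formula, $\|\psi(T)-\psi^0(T)\|_{L^2}\le T\|V\|_{L^\infty}$. It is therefore enough to find a smooth unit vector at positive $L^2$ distance from all the states $\psi^0(t)$. If $\II$ does not generate $\Z^d$, Step~1 provides one.

If $\II$ is the union of non-empty orthogonal sets $\II'$ and $\II''$, the variables separate. That is, $\psi^0=f'f''$, where $f'$ and $f''$ solve linear Schr\"odinger equations and have Fourier supports in the groups generated by $\II'$ and $\II''$, respectively. For $k'\in\II'$ and $k''\in\II''$, this gives
$$
\hat\psi^0(k'+k'')\,\hat\psi^0(0)=\hat\psi^0(k')\,\hat\psi^0(k'').
$$
This relation defines a closed subset of $L^2$ that does not contain $(\one+e_{k'+k''})/\sqrt2$.
\end{proof}

\addcontentsline{toc}{section}{Bibliography}
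\begin{thebibliography}{CMSB09}

\bibitem[AP05]{AP}
G.~Allaire and A.~Piatnitski.
Homogenization of the Schr\"odinger equation and effective mass theorems.
{\em Comm. Math. Phys.}, 258:1--22, 2005.

\bibitem[AS06]{AS}
A.~A. Agrachev and A.~V. Sarychev.
Controllability of 2D Euler and Navier--Stokes equations by degenerate forcing.
{\em Comm. Math. Phys.}, 265:673--697, 2006.

\bibitem[BCCS12]{BCCS}
U.~Boscain, M.~Caponigro, T.~Chambrion, and M.~Sigalotti.
A weak spectral condition for the controllability of the bilinear Schr\"odinger equation with application to the control of a rotating planar molecule.
{\em Comm. Math. Phys.}, 311:423--455, 2012.

\bibitem[BCP25]{BCP}
K.~Beauchard, R.~Carles, and E.~Pozzoli.
Small-time approximate controllability of the logarithmic Schr\"odinger equation.
arXiv:2510.14461, 2025.

\bibitem[BCS14]{BCS}
U.~Boscain, M.~Caponigro, and M.~Sigalotti.
Multi-input Schr\"odinger equation: controllability, tracking, and application to the quantum angular momentum.
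{\em J. Differential Equations}, 256:3524--3551, 2014.

\bibitem[BDR26]{BDR}
R.~Buffe, A.~Duca, and T.~Robert.
Low-regularity evolution and control for the nonlinear Schr\"odinger equation with singular bilinear interactions.
arXiv:2611.33122, 2026.

\bibitem[BP24]{BP}
K.~Beauchard and E.~Pozzoli.
Small-time approximate controllability of bilinear Schr\"odinger equations and diffeomorphisms.
arXiv:2410.02383, 2024.

\bibitem[BS75]{BS}
J.~L. Bona and R.~Smith.
The initial-value problem for the Korteweg--de Vries equation.
{\em Philos. Trans. Roy. Soc. London Ser. A}, 278:555--601, 1975.

\bibitem[CMSB09]{CMSB}
T.~Chambrion, P.~Mason, M.~Sigalotti, and U.~Boscain.
Controllability of the discrete-spectrum Schr\"odinger equation driven by an external field.
{\em Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire}, 26:329--349, 2009.

\bibitem[CXZ23]{CXZ}
J.-M. Coron, S.~Xiang, and P.~Zhang.
On the global approximate controllability in small time of semiclassical 1-D Schr\"odinger equations between two states with positive quantum densities.
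{\em J. Differential Equations}, 345:1--44, 2023.

\bibitem[DN21]{DN}
A.~Duca and V.~Nersesyan.
Bilinear control and growth of Sobolev norms for the nonlinear Schr\"odinger equation.
{\em J. Eur. Math. Soc.}, 2025. Numbering follows the January 2021 version of arXiv:2101.12103.

\bibitem[E$^+$03]{E}
B.~Eiermann et al.
Dispersion management for atomic matter waves.
{\em Phys. Rev. Lett.}, 91:060402, 2003.

\bibitem[Kat76]{Ka}
T.~Kato.
{\em Perturbation Theory for Linear Operators}.
Springer, Berlin, second edition, 1976.

\bibitem[Kre80]{Kr}
H.-O. Kreiss.
Problems with different time scales for partial differential equations.
{\em Comm. Pure Appl. Math.}, 33:399--439, 1980.

\bibitem[MN15]{MN}
M.~Morancey and V.~Nersesyan.
Simultaneous global exact controllability of an arbitrary number of 1D bilinear Schr\"odinger equations.
{\em J. Math. Pures Appl.}, 103:228--254, 2015.

\bibitem[Ner10]{N10}
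V.~Nersesyan.
Global approximate controllability for Schr\"odinger equation in higher Sobolev norms and applications.
{\em Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire}, 27:901--915, 2010.

\bibitem[Ner26a]{N26a}
V.~Nersesyan.
Approximate controllability in Sobolev spaces of periodic nonlinear Schr\"odinger equations with bilinear controls.
arXiv:2611.29569, 2026.

\bibitem[Ner26b]{N26b}
V.~Nersesyan.
Small-time global exact controllability of nonlinear Schr\"odinger equations on the circle with bilinear controls.
arXiv:2611.29575, 2026.

\bibitem[Spa06]{Sp}
C.~Sparber.
Effective mass theorems for nonlinear Schr\"odinger equations.
{\em SIAM J. Appl. Math.}, 66:820--842, 2006.

\end{thebibliography}

\end{document}
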